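\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lim}{\mathrm{Lim}}

\title[PID and two-cardinal squares via ordinary walks]
{The P-Ideal Dichotomy and Two-Cardinal Squares via Ordinary Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Torres-P\'erez and Wu
that, under the P-ideal dichotomy, no regular cardinal $\lambda\geq\omega_2$
carries a $\square(\lambda,\omega)$-sequence.
\end{abstract}

\maketitle

\section{Introduction}

Todor\v{c}evi\'c \cite{dichotomy} showed that the P-ideal dichotomy (PID)
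follows from PFA, is consistent with CH, and refutes $\square(\lambda)$ for all
regular $\lambda\geq\omega_2$. For the last result he applied the dichotomy to
an ideal defined from the function $\rho_2$, which counts the steps of a
minimal walk.

Raghavan \cite{raghavan} passed to square sequences with countably many clubs
at each level. Using branching walks, in which each step may follow any of
finitely many clubs, he proved that PID refutes $\square_{\kappa,\omega}$ for
uncountable $\kappa$, and he asked about $\square(\lambda,\omega)$.
Torres-P\'erez and Wu, who had obtained the failure of $\square(\lambda,\omega)$
from Rado's Conjecture in \cite{tw-chang}, answered his question in
\cite{tw-pid}. Their proof rests on several lemmas of \cite{raghavan} and one of
\cite{tw-chang}. Its main part shows that the branching walks can be made long,
by means of systems of nested intervals built from infinitely many chains of
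elementary submodels.

The point of this note is that the walks need not branch. We select one club at
each level, arbitrarily, and use the ordinary function $\rho_2$ and
Todor\v{c}evi\'c's ideal. The selected clubs need not cohere. However, just below
any limit ordinal the functions $\rho_2(\cdot,\beta)$ are bounded from below by
countably many of them (Lemma~\ref{local}), and this is enough to get a P-ideal.
The same countable family lets us diagonalize to find an infinite member of the
ideal inside any unbounded set. The long walks needed for this come from one
induction on a natural number (Lemma~\ref{long}). No elementary submodels are
used, and the only tools we assume are the basic facts on clubs and Fodor's
lemma.

The ingredients have the following sources. Minimal walks come from
\cite{partitioning}, and the plan of the proof is that of \cite{dichotomy} and
\cite{raghavan}. Walks along a selection from a wide square sequence have been
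used for other purposes by Brodsky and Rinot \cite{br} and by Tsukuura
\cite{tsukuura}. Lemma~\ref{long} is a local form of Todor\v{c}evi\'c's
unboundedness theorem for $\rho_2$ \cite[Theorem~6.3.2]{walks}, and the idea of
avoiding one club at a time while descending through a sequence of clubs of
$\lambda$ also appears in \cite{tw-pid}. Proposition~\ref{star} is essentially
known; see \cite[Lemma~2.4]{hlh}, \cite[Lemma~1.23]{br} and
\cite[Lemma~4.2]{tw-chang}. We prove it by the pressing-down argument behind
Kurepa's theorem on trees with small levels.

\section{Definitions and notation}

Throughout, $\lambda\geq\omega_2$ is a regular cardinal. For
$X\subseteq\lambda$, let
\[
\Lim(X)=\{\delta<\lambda:\delta>0\text{ and }\sup(X\cap\delta)=\delta\}.
\]
This is a closed set of limit ordinals. It is countable if $X$ is countable,
and it is a club in $\lambda$ if $X$ is unbounded.

\subsection{Square sequences}

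\begin{definition}
A sequence $\langle\mathscr C_\beta:\beta\in\Lim(\lambda)\rangle$ is a
\emph{$\square(\lambda,\omega)$-sequence} if
\begin{enumerate}
\item each $\mathscr C_\beta$ is a nonempty countable family of clubs in
$\beta$;
\item (coherence) if $C\in\mathscr C_\beta$ and $\delta\in\Lim(C)$, then
$C\cap\delta\in\mathscr C_\delta$;
\item no club $K\subseteq\lambda$ \emph{trivializes} the sequence, that is,
satisfies $K\cap\delta\in\mathscr C_\delta$ for all $\delta\in\Lim(K)$.
\end{enumerate}
The principle $\square(\lambda,\omega)$ says that such a sequence exists.
\end{definition}

\subsection{P-ideal dichotomy}

Ideals are assumed to contain all finite sets. An ideal
$\mathcal I\subseteq[E]^{\leq\omega}$ is a \emph{P-ideal} if, whenever
$X_n\in\mathcal I$ for $n\in\omega$, some $Z\in\mathcal I$ makes every
$X_n\setminus Z$ finite.

\begin{definition}
$\mathrm{PID}$ asserts that every P-ideal $\mathcal I\subseteq[E]^{\leq\omega}$
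on an uncountable set $E$ satisfies one of two alternatives:
\begin{enumerate}
\item $[Y]^{\leq\omega}\subseteq\mathcal I$ for some uncountable
$Y\subseteq E$;
\item $E$ is the union of countably many sets, none of which has an infinite
subset in $\mathcal I$.
\end{enumerate}
\end{definition}

\begin{theorem}[Torres-P\'erez and Wu \cite{tw-pid}]\label{main}
Assume $\mathrm{PID}$. Then $\square(\lambda,\omega)$ fails for every regular
cardinal $\lambda\geq\omega_2$.
\end{theorem}

\section{PID and ordinary walks}

Suppose that $\langle\mathscr C_\beta:\beta\in\Lim(\lambda)\rangle$ is a
$\square(\lambda,\omega)$-sequence. We will construct a P-ideal on $\lambda$ for
which both alternatives fail. Choose any $C_\beta\in\mathscr C_\beta$ for each
$\beta\in\Lim(\lambda)$. Put $C_0=\emptyset$ and $C_{\beta+1}=\{\beta\}$ for
$\beta<\lambda$.

\begin{definition}
For $\alpha\leq\beta<\lambda$, define $\rho_2(\alpha,\beta)\in\omega$ by
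recursion on $\beta$: let $\rho_2(\alpha,\alpha)=0$ and
\[
\rho_2(\alpha,\beta)=\rho_2\bigl(\alpha,\min(C_\beta\setminus\alpha)\bigr)+1
\qquad\text{for }\alpha<\beta.
\]
\end{definition}

\begin{definition}
For $\beta<\lambda$ and $k\in\omega$, let
\[
H(\beta,k)=\{\alpha<\beta:\rho_2(\alpha,\beta)\leq k\}.
\]
Let $\mathcal I$ be the ideal of all countable $X\subseteq\lambda$ that have
finite intersection with every $H(\beta,k)$.
\end{definition}

All we need to know about walks is the following.

\begin{remark}\label{step}
Let $\delta\leq\beta<\lambda$, where $\delta\in\Lim(\lambda)$.
\begin{enumerate}
\item[(a)] If $\delta\in\Lim(C_\beta)$, then
$C_\beta\cap\delta\in\mathscr C_\delta$, and this set determines
$\rho_2(\alpha,\beta)$ for all $\alpha<\delta$.
\item[(b)] If $\delta\notin\Lim(C_\beta)$, then there is
$\beta'\in[\delta,\beta)$ such that
$\rho_2(\alpha,\beta)=\rho_2(\alpha,\beta')+1$ for all sufficiently large
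$\alpha<\delta$.
\end{enumerate}
\end{remark}

\begin{proof}
In case (a), $\beta$ is a limit ordinal, so coherence applies. Moreover,
$\min(C_\beta\setminus\alpha)=\min((C_\beta\cap\delta)\setminus\alpha)$ for
$\alpha<\delta$. In case (b) we must have $\delta<\beta$, so
$\beta'=\min(C_\beta\setminus\delta)$ exists. Then
$\min(C_\beta\setminus\alpha)=\beta'$ whenever
$\sup(C_\beta\cap\delta)<\alpha<\delta$.
\end{proof}

\begin{lemma}\label{local}
For each $\delta\in\Lim(\lambda)$ there is a countable set
$B_\delta\subseteq[\delta,\lambda)$ with this property: for every
$\beta\in[\delta,\lambda)$ there is $\beta^*\in B_\delta$ such that
$\rho_2(\alpha,\beta^*)\leq\rho_2(\alpha,\beta)$ for all sufficiently large
$\alpha<\delta$.
\end{lemma}

\begin{proof}
By Remark~\ref{step}(a), the ordinals $\beta$ with $\delta\in\Lim(C_\beta)$ give
only countably many functions $\rho_2(\cdot,\beta)\restriction\delta$. Let
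$B_\delta$ consist of one such $\beta$ for each of these functions. We check the
property by induction on $\beta$. If $\delta\in\Lim(C_\beta)$, it holds by the
choice of $B_\delta$. Otherwise take $\beta'$ from Remark~\ref{step}(b); the
$\beta^*$ that works for $\beta'$ also works for $\beta$.
\end{proof}

Fix such sets $B_\delta$. Membership in $\mathcal I$ now reduces to countably
many conditions.

\begin{corollary}\label{test}
Let $X\subseteq\lambda$ be countable. If $X\cap H(\beta,k)$ is finite for all
$\delta\in\Lim(X)$, $\beta\in B_\delta$ and $k\in\omega$, then
$X\in\mathcal I$.
\end{corollary}

\begin{proof}
Suppose $X\cap H(\beta,k)$ is infinite for some $\beta<\lambda$ and
$k\in\omega$. Let $\delta$ be the supremum of its first $\omega$ elements, so
that $\delta\in\Lim(X)$ and $\delta\leq\beta$. By Lemma~\ref{local}, there is
$\beta^*\in B_\delta$ such that all but finitely many of these $\omega$ elements
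lie in $H(\beta^*,k)$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{pideal}
$\mathcal I$ is a P-ideal.
\end{lemma}

\begin{proof}
Let $X_n\in\mathcal I$ for $n\in\omega$. We may assume that $Y=\bigcup_nX_n$ is
infinite. List as $\langle H_m:m\in\omega\rangle$ the countably many sets
$H(\beta,k)$ with $\beta\in\bigcup_{\delta\in\Lim(Y)}B_\delta$ and $k\in\omega$.
Put
\[
Z=\bigcup_{n\in\omega}\bigl(X_n\setminus(H_0\cup\dots\cup H_n)\bigr).
\]
All the sets $X_n\cap H_m$ are finite. Hence each $X_n\setminus Z$ is finite,
and so is each $Z\cap H_m\subseteq\bigcup_{n<m}(X_n\cap H_m)$. Since
$\Lim(Z)\subseteq\Lim(Y)$, Corollary~\ref{test} gives $Z\in\mathcal I$.
\end{proof}

The first alternative fails by the pigeonhole principle.

\begin{lemma}\label{first}
Every uncountable $Y\subseteq\lambda$ has a countable subset that is not in
$\mathcal I$.
\end{lemma}

\begin{proof}
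As $\lambda\geq\omega_2$ is regular, $Y\cap\beta$ is uncountable for some
$\beta<\lambda$. Since $\beta=\bigcup_kH(\beta,k)$, some $Y\cap H(\beta,k)$ is
infinite. No infinite subset of it belongs to $\mathcal I$.
\end{proof}

For the second alternative we need to make finitely many walks long at the same
time. The next lemma does this, and is proved in the last section.

\begin{lemma}\label{long}
Let $A\subseteq\lambda$ be unbounded. There are clubs
$D_n\subseteq\Lim(\lambda)$, for $n\in\omega$, with the following property. If
$\delta\in D_n$, if $\beta_0,\dots,\beta_m\in[\delta,\lambda)$, and if
$k_0,\dots,k_m\in\omega$ have sum $n$, then
\[
\{\alpha\in A\cap\delta:\rho_2(\alpha,\beta_i)\geq k_i\text{ for all }i\leq m\}
\]
is unbounded in $\delta$.
\end{lemma}

\begin{corollary}\label{second}
Every unbounded $A\subseteq\lambda$ has an infinite subset in $\mathcal I$.
\end{corollary}

\begin{proof}
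Pick $\delta$ of cofinality $\omega$ in the club $\bigcap_nD_n$, and write
$B_\delta=\{\beta_i:i\in\omega\}$, allowing repetitions. By Lemma~\ref{long}, we
can choose an increasing sequence $\langle\alpha_n:n\in\omega\rangle$ in $A$,
with supremum $\delta$, such that
\[
\rho_2(\alpha_n,\beta_i)\geq n\qquad\text{whenever }i\leq n.
\]
The set $X=\{\alpha_n:n\in\omega\}$ meets each $H(\beta_i,k)$ in a finite set,
and $\Lim(X)=\{\delta\}$. So $X\in\mathcal I$ by Corollary~\ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given a $\square(\lambda,\omega)$-sequence, the ideal $\mathcal I$ is a P-ideal
by Lemma~\ref{pideal}. Lemma~\ref{first} excludes the first alternative of PID.
If $\lambda$ is the union of countably many sets, then one of them is unbounded,
so Corollary~\ref{second} excludes the second. Thus PID fails.
\end{proof}

\section*{Proof of Lemma~\ref{long}}

The following proposition is the only place where we use that no club
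trivializes the sequence.

\begin{proposition}\label{star}
If $D$ is a club in $\lambda$, then so is
\[
D^*=\bigcap_{\beta<\lambda}\Lim\bigl(D\setminus\Lim(C_\beta)\bigr).
\]
\end{proposition}

\begin{proof}
The set $D^*$ is an intersection of closed sets. Suppose it is bounded. Then the
set $S$ of all $\delta\in\Lim(D)\setminus D^*$ of cofinality $\omega_1$ is
stationary in $\lambda$.

Let $\delta\in S$. As $\delta\notin D^*$, there is $\beta$ such that all
sufficiently large elements of $D\cap\delta$ lie in $\Lim(C_\beta)$. Then
$\delta\in\Lim(C_\beta)$, so $K_\delta=C_\beta\cap\delta$ belongs to
$\mathscr C_\delta$. Since $\mathscr C_\delta$ is countable and $\delta$ has
uncountable cofinality, we can take $\gamma_\delta\in D\cap\delta$ so large that
\begin{enumerate}
\item[(i)] $D\cap[\gamma_\delta,\delta)\subseteq\Lim(K_\delta)$;
\item[(ii)] distinct members of $\mathscr C_\delta$ have distinct intersections
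with $\gamma_\delta$.
\end{enumerate}
By Fodor's lemma, shrink $S$ to a stationary set on which $\gamma_\delta$ has a
constant value $\gamma$. By (i) and coherence, $K_\delta\cap\gamma$ lies in the
countable set $\mathscr C_\gamma$. Shrinking $S$ again, we may assume that
$K_\delta\cap\gamma$ is constant too.

Let $\delta<\varepsilon$ be in $S$. Then $\delta\in D\cap[\gamma,\varepsilon)$,
so $K_\varepsilon\cap\delta\in\mathscr C_\delta$ by (i) and coherence. This set
agrees with $K_\delta$ below $\gamma$, so it equals $K_\delta$ by (ii). Hence
$K=\bigcup_{\delta\in S}K_\delta$ satisfies $K\cap\delta=K_\delta$ for every
$\delta\in S$. It follows that $K$ is a club in $\lambda$ and, by coherence,
that $K$ trivializes the sequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{long}]
Let $D_0=\Lim(A)$ and $D_{n+1}=D_n^*$. These are clubs of limit ordinals, by
Proposition~\ref{star}. We prove the required property by induction on $n$. For
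$n=0$ it only says that $A\cap\delta$ is unbounded in $\delta$.

Now let $\delta\in D_{n+1}$, let $\beta_0,\dots,\beta_m\in[\delta,\lambda)$, and
let $k_0+\dots+k_m=n+1$, say with $k_0>0$. Fix $\gamma<\delta$. Since
$\delta\in D_n^*$, there is $\eta\in D_n\setminus\Lim(C_{\beta_0})$ with
$\gamma<\eta<\delta$. Remark~\ref{step}(b), applied at $\eta$, gives
$\beta_0'\in[\eta,\beta_0)$ such that
\[
\rho_2(\alpha,\beta_0)=\rho_2(\alpha,\beta_0')+1
\quad\text{for all sufficiently large }\alpha<\eta.
\]
By the induction hypothesis at $\eta$, there are arbitrarily large
$\alpha\in A\cap\eta$ with
\[
\rho_2(\alpha,\beta_0')\geq k_0-1\quad\text{and}\quad
\rho_2(\alpha,\beta_i)\geq k_i\ \text{ for }1\leq i\leq m.
\]
A sufficiently large such $\alpha$ lies in $A\cap(\gamma,\delta)$ and satisfies
$\rho_2(\alpha,\beta_i)\geq k_i$ for all $i\leq m$. This proves the lemma, and
with it Theorem~\ref{main}.
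\end{proof}

\end{document}
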